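\documentclass[twoside,12pt,centertags]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hdot}{\dot{\mathrm{H}}}
\newcommand{\Ub}{\dot{\mathrm{U}}^{\beta}}
\newcommand{\Vb}{\dot{\mathrm{V}}^{\beta}}
\newcommand{\Yb}{\dot{\mathrm{Y}}^{\beta}}
\newcommand{\Zb}{\dot{\mathrm{Z}}^{\beta}}
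\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Kolmogorov--Fokker--Planck equations: an elementary proof]{Weak solutions to Kolmogorov--Fokker--Planck equations: an elementary proof of well-posedness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher, Imbert and Niebel on existence, uniqueness and regularity of weak solutions to Kolmogorov--Fokker--Planck equations with rough local or non-local diffusion. The kinetic embedding and the transfer of regularity come from one inequality for functions of a real variable. The solution comes from one application of the Riesz representation theorem. No fundamental solution is used, and all orders of diffusion, dimensions and types of source terms are handled at once. The constant in the estimate is explicit and depends only on the ellipticity bounds.
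\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Linear kinetic equations with measurable diffusion coefficients appear in the study of the Landau and Boltzmann equations. P.~Auscher, C.~Imbert and L.~Niebel \cite{AIN} showed that they are well-posed in scale-invariant spaces, for diffusions of any order and for a large class of sources. Their proof rests on a detailed analysis of the constant-coefficient Kolmogorov operator. The purpose of this article is to prove the same theorem without that analysis, by calculus on the real line and Hilbert space duality.

We start by recalling the setting and stating the theorem, followed by the embedding on which it depends. We then describe the argument and compare it with earlier ones.

\subsection{Kolmogorov--Fokker--Planck equations}

Fix $d\ge1$ and $\beta>0$, and put
\[
\Omega=\R\times\R^d\times\R^d,\qquad \cT=\partial_t+v\cdot\nabla_x,\qquad \sigma=\frac{\beta}{2\beta+1}<\frac12 .
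\]
We study, for complex-valued $f=f(t,x,v)$, the equation
\begin{equation}\label{eq:main}
\cT f+\cA f=S\quad\text{in }\Omega .
\end{equation}
The diffusion $\cA$ is given by sesquilinear forms $a_{t,x}$ on $\HH^\beta(\R^d_v)$. We assume that $(t,x)\mapsto a_{t,x}(f,g)$ is measurable and that, for some $0<\lambda\le\Lambda<\infty$ and all $t,x$ and $f,g\in\HH^\beta(\R^d_v)$,
\begin{equation}\label{eq:ell}
|a_{t,x}(f,g)|\le\Lambda\|D_v^\beta f\|_{\LL^2_v}\|D_v^\beta g\|_{\LL^2_v},
\qquad
\Re a_{t,x}(f,f)\ge\lambda\|D_v^\beta f\|_{\LL^2_v}^2 .
\end{equation}
Here $D_v=(-\Delta_v)^{1/2}$, and likewise $D_x=(-\Delta_x)^{1/2}$. Examples are $-\nabla_v\cdot(\mathbf A\nabla_v)$ with $\mathbf A$ measurable, bounded and coercive ($\beta=1$), and integral diffusions with a symmetric kernel comparable to $|v-v'|^{-d-2\beta}$ ($0<\beta<1$).

\subsection{Weak solutions: definition and main result}

We keep the definitions of \cite{AIN}. For $\alpha<d/2$, the Hilbert space $\Hdot^\alpha(\R^d)$ consists of the tempered distributions whose Fourier transform is $|\xi|^{-\alpha}$ times an $\LL^2$ function. Solutions are sought in
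\[
\Ub=
\begin{cases}
\LL^2_{t,x}\Hdot^\beta_v&\text{if }\beta<d/2,\\
\{f\in\LL^2_{\loc,t}\LL^2_{x,v}\,;\,D_v^\beta f\in\LL^2(\Omega)\}&\text{if }\beta\ge d/2 .
\end{cases}
\]
In the first case the forms $a_{t,x}$ are extended to $\Hdot^\beta_v$ by continuity. In both cases we set
\[
a(f,g)=\iint_{\R\times\R^d}a_{t,x}(f(t,x),g(t,x))\dd t\dd x,\qquad f,g\in\Ub .
\]

\begin{defn}[Weak solutions]\label{def:weak}
Given $S\in\cD'(\Omega)$, we call $f$ a \emph{weak solution} of \eqref{eq:main} if $f\in\Ub$ and
\[
-\pair{f}{\cT h}+a(f,h)=\pair{S}{h}\qquad\text{for all }h\in\cD(\Omega).
\]
\end{defn}

The source space $\Zb$ is the set of sums $S=S_1+S_2+S_3$ with
\[
S_1\in\LL^2_{t,x}\Hdot^{-\beta}_v,\qquad S_2\in\LL^2_{t,v}\Hdot^{-\sigma}_x,\qquad S_3\in\LL^1_t\LL^2_{x,v}.
\]
The regularity space $\Yb\subset\Ub$ is the set of $f\in\CC_0(\R_t;\LL^2_{x,v})$ such that $D_v^\beta f$ and $D_x^\sigma f$ belong to $\LL^2(\Omega)$. Their norms are
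\begin{align*}
\|S\|_{\Zb}&=\inf_{S=S_1+S_2+S_3}\big(\|D_v^{-\beta}S_1\|_2+\|D_x^{-\sigma}S_2\|_2+\|S_3\|_{\LL^1_t\LL^2_{x,v}}\big),\\
\|f\|_{\Yb}&=\max\Big\{\|D_v^\beta f\|_2,\ \|D_x^\sigma f\|_2,\ \sup_{t\in\R}\|f(t)\|_{\LL^2_{x,v}}\Big\}.
\end{align*}
For $S\in\Zb$ and $f\in\Yb$ we write, at almost every time $t$,
\begin{equation}\label{eq:bracket}
\pair{S(t)}{f(t)}=\int_{\R^d}\pair{S_1}{f}\dd x+\int_{\R^d}\pair{S_2}{f}\dd v+\iint_{\R^{2d}}S_3\overline f\dd x\dd v .
\end{equation}
The first two brackets on the right are the Sobolev dualities in $v$ and in $x$, respectively.

The following is \cite[Theorem~1.5]{AIN}, with the addition of an explicit constant that does not depend on $d$ or $\beta$.

\begin{thm}[Existence and uniqueness of weak solutions]\label{thm:main}
Let $d\ge1$ and $\beta>0$, and assume \eqref{eq:ell}. For each $S\in\Zb$, equation \eqref{eq:main} has exactly one weak solution $f$. It belongs to $\Yb$, and
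\begin{equation}\label{eq:estimate}
\|f\|_{\Yb}\le C\|S\|_{\Zb},\qquad C=4+\frac{(1+2\Lambda)^2}{\lambda}.
\end{equation}
For all $s<t$, it satisfies the energy equality
\begin{multline}\label{eq:energy}
\|f(t)\|_{\LL^2_{x,v}}^2+2\Re\int_s^t\!\int_{\R^d}a_{\tau,x}(f,f)\dd x\dd\tau\\
=\|f(s)\|_{\LL^2_{x,v}}^2+2\Re\int_s^t\pair{S(\tau)}{f(\tau)}\dd\tau .
\end{multline}
\end{thm}

\subsection{Kinetic embedding and transfer of regularity}

The main step concerns the transport operator alone. It is \cite[Theorem~1.16]{AIN}, again with explicit constants.

\begin{thm}[Kinetic embedding and transfer of regularity]\label{thm:emb}
If $f\in\Ub$ and $\cT f\in\Zb$, then $f\in\Yb$ and
\begin{equation}\label{eq:emb}
\|f\|_{\Yb}\le\|D_v^\beta f\|_2+2\|\cT f\|_{\Zb}.
\end{equation}
Moreover, for all $s<t$,
\begin{equation}\label{eq:ac}
\|f(t)\|_{\LL^2_{x,v}}^2-\|f(s)\|_{\LL^2_{x,v}}^2=2\Re\int_s^t\pair{\cT f(\tau)}{f(\tau)}\dd\tau .
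\end{equation}
\end{thm}

\subsection{Highlights and observations}

In suitable Fourier variables $(\varphi,\xi)$, the operators $\cT$, $D_v^\beta$ and $D_x^\sigma$ become $\partial_t$ and multiplication by $m=|\xi-t\varphi|^\beta$ and by $\mu=|\varphi|^\sigma$. For fixed $(\varphi,\xi)$, we have $m<\mu$ only during a time at most $2\mu^{-2}$. So a function $u$ of $t$ satisfies
\[
\mu^2\int_\R|u|^2\le\int_\R m^2|u|^2+2\sup|u|^2,
\qquad\text{while}\qquad
\sup|u|^2\le\int_\R|u'||u|
\]
if it vanishes at infinity. Inserting each of these inequalities into the other yields the gain in $x$ and the bound uniform in time together. Since $u$ is an absolutely continuous scalar function, the identity \eqref{eq:ac} needs no approximation argument.

For existence, we look for the solution directly in the Hilbert space defined by the weight $m+\mu$. Because $\sigma<1/2$, this is a space of distributions for every $d$ and $\beta$. The a priori estimate for the adjoint equation then produces a solution for any $S\in\Zb$, with no separate argument for $\beta\ge d/2$.

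\subsection{Review of literature}

\subsubsection{Transfer of regularity}

The smoothing effect goes back to A.~Kolmogorov \cite{Kol} and L.~H\"ormander \cite{Hor}, and sharp global estimates are due to F.~Bouchut \cite{Bou}. Separating a small set of bad frequencies from the rest is the basic device of averaging lemmas \cite{GLPS}; see also \cite{Bou,Ale} for hypoelliptic estimates. Working along characteristics after a Fourier transform in $(x,v)$ only is an idea of F.~Bouchut and L.~Desvillettes \cite{BD}. The variables we use are those of \cite{AIN}.

In \cite{AIN}, Theorem~\ref{thm:emb} is obtained by representing $f$ through the fundamental solution of $\cT+(-\Delta_v)^\beta$. This takes kernel estimates, weighted interpolation, a density lemma and a uniqueness theorem for that operator. The Kolmogorov operator is also the tool in the $\LL^p$ theory of P.~Auscher and L.~Niebel \cite{AN}, which removes the restriction $\beta<d/2$ from the definition of the homogeneous spaces, and in the version with a spectral parameter in \cite{A1}. For local diffusion, L.~Niebel \cite{N} proves the transfer of regularity without the fundamental solution, by mollifying along kinetic trajectories.

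The work closest in spirit to Section~\ref{s:emb} is a recent note of P.~Auscher \cite{A2}. He freezes the same Fourier variables and deduces from a one-dimensional uncertainty inequality that
\[
\|D_x^{\alpha\beta/(\alpha+\beta)}f\|_2\lesssim\|D_v^\beta f\|_2+\||\cT|^\alpha f\|_2,\qquad f\in\LL^2(\Omega),\quad\alpha>0.
\]
That note does not treat sources of negative order, continuity in time or existence. Lemma~\ref{lem:line} below is a different inequality on the line, which reaches the first two by including the supremum of $u$ in the estimate.

\subsubsection{Construction of weak solutions}

Deducing existence from an a priori estimate for the adjoint is a classical principle. It underlies the theorem of J.-L.~Lions \cite{Lions}, which P.~Degond \cite{Deg} applied to kinetic equations. In \cite{AIN}, Lions' theorem covers $\beta<d/2$ with sources $S_1$, and a duality argument based on the embedding adds $S_2$ and $S_3$. The case $\beta\ge d/2$ goes through inhomogeneous spaces, Cauchy problems on strips and two weak limits. We borrow from \cite{AIN} the idea of applying the embedding to the adjoint equation. The space with weight $m+\mu$ also appears in the last section of \cite{AIN}, but is not used there to construct solutions for rough coefficients.

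\subsection{Organisation of the article}

Section~\ref{s:fourier} translates the definitions into Fourier variables. Theorem~\ref{thm:emb} is proved in Section~\ref{s:emb} and Theorem~\ref{thm:main} in Section~\ref{s:weak}. No result from the works just cited is used.

\subsection{Notation}

Brackets $\pair{\cdot}{\cdot}$ stand for the $\LL^2$ inner product and its extensions, and are antilinear in the second entry. We write $\|\cdot\|_p$ for the $\LL^p$ norm in all the variables of a function. Elements of $\CC_0$ are continuous and tend to zero as $t\to\pm\infty$. The variable dual to $(x,v)$ is $\zeta=(\varphi,\xi)$, and $\widehat f$ is the unitary Fourier transform of $f$ in $(x,v)$.

\section{Homogeneous spaces in Fourier variables}\label{s:fourier}

\subsection{Galilean change of variables and partial Fourier transform}

Set
\[
f^\sharp(t,\varphi,\xi)=\widehat f(t,\varphi,\xi-t\varphi),\qquad m=|\xi-t\varphi|^\beta,\qquad\mu=|\varphi|^\sigma .
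\]
Thus $f^\sharp$ is the Fourier transform of $f(t,x+tv,v)$. The maps $f(t)\mapsto f^\sharp(t)$ are unitary on $\LL^2(\R^{2d})$ and strongly continuous in $t$. Hence $\sharp$ is an isometric bijection of each of $\LL^2(\Omega)$, $\LL^1(\R;\LL^2)$ and $\CC_0(\R;\LL^2)$. It is also a homeomorphism of $\cS(\Omega)$ that preserves supports in time, and for $h\in\cS(\Omega)$,
\[
(\cT h)^\sharp=\partial_th^\sharp,\qquad(D_v^\beta h)^\sharp=mh^\sharp,\qquad(D_x^\sigma h)^\sharp=\mu h^\sharp .
\]

Call a function $u$ on $\Omega$ \emph{moderate} if, for every bounded interval $I$, there is $n$ such that $(1+|\zeta|)^{-n}u\in\LL^1(I\times\R^{2d})$. The formula
\[
\pair fh=\int_\Omega u\,\overline{h^\sharp},\qquad h\in\cD(\Omega),
\]
then defines a distribution $f$. We say that $f$ is moderate and write $f^\sharp=u$.

\begin{lem}\label{lem:ode}
Let $f,S$ be moderate distributions with $\cT f=S$ in $\cD'(\Omega)$. After modification on a null set, $f^\sharp(\cdot,\zeta)$ is locally absolutely continuous with derivative $S^\sharp(\cdot,\zeta)$, for almost every $\zeta$.
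\end{lem}

\begin{proof}
We have $-\int f^\sharp\,\overline{\partial_th^\sharp}=\int S^\sharp\,\overline{h^\sharp}$ for $h\in\cD(\Omega)$. By cutting off in $(x,v)$, this extends to all $h\in\cS(\Omega)$ with compact support in time, and so to all $h$ with $h^\sharp\in\cD(\Omega)$. Hence $\partial_tf^\sharp=S^\sharp$ in $\cD'(\Omega)$. The locally integrable function $f^\sharp(t,\zeta)-\int_0^tS^\sharp(\tau,\zeta)\dd\tau$ has zero $t$-derivative, so it agrees almost everywhere with a function of $\zeta$.
\end{proof}

The case $f^\sharp=0$ shows that a moderate distribution $S$ determines $S^\sharp$.

\subsection{Main functional spaces}

By the Cauchy--Schwarz inequality, functions in $\LL^1_{\loc,t}\LL^2_\zeta$ are moderate. If $F\in\LL^2(\Omega)$, then so are $mF$, $\mu F$ and, since $2\sigma<d$, also $F/\mu$. The same holds for $F/m$ when $\beta<d/2$. Plancherel's theorem therefore gives the following descriptions.

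First, $\Ub$ is contained in
\[
\Vb=\{f\text{ moderate}\,;\,mf^\sharp\in\LL^2(\Omega)\},
\]
and $\|D_v^\beta f\|_2=\|mf^\sharp\|_2$. We take this as the definition of $\|D_v^\beta f\|_2$ on $\Vb$.

Second, $f\in\Yb$ if and only if $f^\sharp\in\CC_0(\R_t;\LL^2_\zeta)$ and $mf^\sharp,\mu f^\sharp\in\LL^2(\Omega)$. In that case $\|D_x^\sigma f\|_2=\|\mu f^\sharp\|_2$.

Third, $S\in\Zb$ if and only if $S$ is moderate and
\begin{equation}\label{eq:source}
S^\sharp=mF_1+\mu F_2+F_3,\qquad F_1,F_2\in\LL^2(\Omega),\quad F_3\in\LL^1_t\LL^2_\zeta .
\end{equation}
The norm $\|S\|_{\Zb}$ is the infimum of $\|F_1\|_2+\|F_2\|_2+\|F_3\|_{\LL^1_t\LL^2_\zeta}$.

Finally, the bracket \eqref{eq:bracket} equals $\int S^\sharp(t,\zeta)\overline{f^\sharp(t,\zeta)}\dd\zeta$. Writing $\pair Sf$ for its integral over $t\in\R$, we get from \eqref{eq:source}
\begin{equation}\label{eq:duality}
|\pair Sf|\le\int_\Omega|S^\sharp||f^\sharp|\le\|S\|_{\Zb}\|f\|_{\Yb},\qquad S\in\Zb,\ f\in\Yb .
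\end{equation}

\subsection{The diffusion operator}

The functions $mf^\sharp$ with $f\in\Ub$ are dense in $\LL^2(\Omega)$, as they include every $\LL^2$ function with compact support in $\{m>0\}$. By \eqref{eq:ell}, there is thus an operator $B$ on $\LL^2(\Omega)$ of norm at most $\Lambda$ such that
\[
a(f,g)=\pair{B(mf^\sharp)}{mg^\sharp},\qquad f,g\in\Ub .
\]
For $f\in\Vb$, define $\cA f$ and $\cA^*f$ by
\[
(\cA f)^\sharp=mB(mf^\sharp),\qquad(\cA^*f)^\sharp=mB^*(mf^\sharp).
\]
Both belong to $\Zb$, with
\begin{equation}\label{eq:Abound}
\|\cA f\|_{\Zb},\ \|\cA^*f\|_{\Zb}\le\Lambda\|D_v^\beta f\|_2 .
\end{equation}
A weak solution is then exactly an element of $\Ub$ satisfying \eqref{eq:main} in $\cD'(\Omega)$.

\section{Kinetic embedding}\label{s:emb}

\subsection{An inequality on the real line}

\begin{lem}\label{lem:line}
Let $\mu>0$, and let $m\colon\R\to[0,\infty)$ be measurable, with $m\ge\mu$ outside a compact interval $J$ of length $2\mu^{-2}$. Let $u$ be locally absolutely continuous on $\R$, with $mu\in\LL^2(\R)$ and
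\[
u'=mF_1+\mu F_2+F_3,\qquad F_1,F_2\in\LL^2(\R),\quad F_3\in\LL^1(\R).
\]
Put $N=\|mu\|_2$ and $K=\|F_1\|_2+\|F_2\|_2+\|F_3\|_1$. Then $u\in\CC_0(\R)$ and
\[
\max\{\mu\|u\|_2,\|u\|_\infty\}\le N+2K .
\]
\end{lem}

\begin{proof}
Integrating separately outside and inside $J$ gives
\begin{equation}\label{eq:split}
\mu^2\|u\|_2^2\le N^2+2\max_J|u|^2<\infty .
\end{equation}
We also have, almost everywhere,
\begin{equation}\label{eq:derivative}
\big|(|u|^2)'\big|\le2\big(|F_1||mu|+|F_2||\mu u|+|F_3||u|\big),
\end{equation}
and the first two terms on the right are integrable. Integrating from $0$, we see that $M_n=\max_{[-n,n]}|u|$ satisfies $M_n^2\le c+2\|F_3\|_1M_n$ with $c$ independent of $n$. So $u$ is bounded.

The finite number $X=(N^2+2\|u\|_\infty^2)^{1/2}$ dominates $N$ and $\|u\|_\infty$, and also $\mu\|u\|_2$ by \eqref{eq:split}. Hence \eqref{eq:derivative} gives $\|(|u|^2)'\|_1\le2KX$. Being integrable with an integrable derivative, $|u|^2$ tends to zero at $\pm\infty$. Integrating from both ends, we obtain
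\[
2\|u\|_\infty^2\le\|(|u|^2)'\|_1\le2KX .
\]
Therefore $X^2\le N^2+2KX\le(N+2K)X$, that is, $X\le N+2K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:emb}}

We prove it under a weaker hypothesis, which will be convenient for existence.

\begin{prop}\label{prop:emb}
If $f\in\Vb$ and $\cT f\in\Zb$, then $f\in\Yb$, and \eqref{eq:emb} and \eqref{eq:ac} hold.
\end{prop}

\begin{proof}
Decompose $S=\cT f$ as in \eqref{eq:source}, and let $u$ be the representative of $f^\sharp$ given by Lemma~\ref{lem:ode}. Taking norms in $t$ only, set
\[
N(\zeta)=\|mu\|_{\LL^2_t},\qquad K(\zeta)=\|F_1\|_{\LL^2_t}+\|F_2\|_{\LL^2_t}+\|F_3\|_{\LL^1_t}.
\]
By Fubini's theorem and Minkowski's integral inequality,
\[
\|N\|_2=\|D_v^\beta f\|_2,\qquad\|K\|_2\le\|F_1\|_2+\|F_2\|_2+\|F_3\|_{\LL^1_t\LL^2_\zeta}.
\]
For $\varphi\ne0$, the condition $m<\mu$ reads $|\xi-t\varphi|<|\varphi|^{1/(2\beta+1)}$. Two times satisfying it differ by less than
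\[
2|\varphi|^{\frac1{2\beta+1}-1}=2\mu^{-2}.
\]
So Lemma~\ref{lem:line} applies for almost every $\zeta$. It gives $u(\cdot,\zeta)\in\CC_0(\R)$ and
\[
\max\Big\{\mu\|u(\cdot,\zeta)\|_{\LL^2_t},\ \sup_{t\in\R}|u(t,\zeta)|\Big\}\le N(\zeta)+2K(\zeta).
\]
The right-hand side is in $\LL^2_\zeta$. Thus $\mu u\in\LL^2(\Omega)$, and $u\in\CC_0(\R_t;\LL^2_\zeta)$ by dominated convergence. This proves $f\in\Yb$. Taking $\LL^2_\zeta$ norms and then the infimum over decompositions gives \eqref{eq:emb}.

Finally, for almost every $\zeta$ and all $s<t$,
\[
|u(t,\zeta)|^2-|u(s,\zeta)|^2=2\Re\int_s^tS^\sharp(\tau,\zeta)\,\overline{u(\tau,\zeta)}\dd\tau .
\]
Integrating in $\zeta$ gives \eqref{eq:ac}, Fubini's theorem being justified by \eqref{eq:duality}.
\end{proof}

\section{Construction of weak solutions to rough equations}\label{s:weak}

\subsection{The a priori estimate}

\begin{lem}\label{lem:apriori}
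Let $S\in\Zb$, and let $f\in\Ub$ satisfy either $\cT f+\cA f=S$ or $-\cT f+\cA^*f=S$ in $\cD'(\Omega)$. Then $f\in\Yb$ and \eqref{eq:estimate} holds.
\end{lem}

\begin{proof}
Put $N=\|D_v^\beta f\|_2$. By \eqref{eq:Abound}, we have $\cT f\in\Zb$ with norm at most $\|S\|_{\Zb}+\Lambda N$. Proposition~\ref{prop:emb} gives $f\in\Yb$ and
\begin{equation}\label{eq:first}
\|f\|_{\Yb}\le(1+2\Lambda)N+2\|S\|_{\Zb}.
\end{equation}
Letting $s\to-\infty$ and $t\to+\infty$ in \eqref{eq:ac} shows that $\Re\pair{\cT f}{f}=0$. Hence, for either equation,
\[
\lambda N^2\le\Re a(f,f)=\Re\pair Sf\le\|S\|_{\Zb}\|f\|_{\Yb}.
\]
By Young's inequality,
\[
(1+2\Lambda)N\le\frac12\|f\|_{\Yb}+\frac{(1+2\Lambda)^2}{2\lambda}\|S\|_{\Zb}.
\]
Inserting this into \eqref{eq:first} gives \eqref{eq:estimate}.
\end{proof}

\subsection{Existence and uniqueness of weak solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
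\emph{Step 1: regularity, uniqueness and energy equality.} By Lemma~\ref{lem:apriori}, every weak solution $f$ lies in $\Yb$ and satisfies \eqref{eq:estimate}. Uniqueness follows by linearity. The energy equality is \eqref{eq:ac} with $\cT f=S-\cA f$, because
\[
\int_s^t\pair{\cA f(\tau)}{f(\tau)}\dd\tau=a(f,\mathbf 1_{(s,t)}f)=\int_s^t\!\int_{\R^d}a_{\tau,x}(f,f)\dd x\dd\tau .
\]

\emph{Step 2: existence.} For $h\in\cD(\Omega)$, define
\[
Rh=\frac{(-\cT h+\cA^*h)^\sharp}{m+\mu}=\frac{-\partial_th^\sharp+mB^*(mh^\sharp)}{m+\mu}.
\]
We have $|Rh|\le\mu^{-1}|\partial_th^\sharp|+|B^*(mh^\sharp)|$. Since $\partial_th^\sharp$ is a Schwartz function and $2\sigma<d$, it follows that $Rh\in\LL^2(\Omega)$. The identity $(-\cT h+\cA^*h)^\sharp=m\,Rh+\mu\,Rh$ is a decomposition of the form \eqref{eq:source}, so
\[
\|-\cT h+\cA^*h\|_{\Zb}\le2\|Rh\|_2 .
\]
By \eqref{eq:duality} and Lemma~\ref{lem:apriori} applied to $h$,
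\[
|\pair Sh|\le\|S\|_{\Zb}\|h\|_{\Yb}\le2C\|S\|_{\Zb}\|Rh\|_2 .
\]
Thus $Rh\mapsto\pair Sh$ is a well-defined bounded antilinear functional on the range of $R$. The Riesz representation theorem, in the closure of this range, provides $g\in\LL^2(\Omega)$ such that
\[
\pair{g}{Rh}=\pair Sh\qquad\text{for all }h\in\cD(\Omega).
\]

Let $u=g/(m+\mu)$. Then $mu$ and $\mu u$ belong to $\LL^2(\Omega)$. In particular $u$ is moderate, and $u=f^\sharp$ for some $f\in\Vb$. For $h\in\cD(\Omega)$,
\[
\pair Sh=-\int_\Omega u\,\overline{\partial_th^\sharp}+\pair{mu}{B^*(mh^\sharp)}=-\pair{f}{\cT h}+\pair{\cA f}{h}.
\]
So $\cT f=S-\cA f\in\Zb$, and Proposition~\ref{prop:emb} shows that $f\in\Yb\subset\Ub$. Hence $f$ is a weak solution.
\end{proof}

\begin{rem}
Lemma~\ref{lem:apriori} is symmetric in the two equations, so Step~2 also solves $-\cT f+\cA^*f=S$. Together with \eqref{eq:Abound}, this shows that $\cT+\cA$ and $-\cT+\cA^*$ are isomorphisms from $\{f\in\Ub\,;\,\cT f\in\Zb\}$, normed by $\|D_v^\beta f\|_2+\|\cT f\|_{\Zb}$, onto $\Zb$. This recovers \cite[Corollary~1.11]{AIN}.
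\end{rem}

\end{document}
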